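\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\IP}[1]{\left\langle #1 \right\rangle}
\newcommand{\define}[1]{\textbf{#1}}

\title{Counting Busemann points in alphabetical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ron-George and Yadin that characterizes virtually $\Z$ groups by the finiteness of their Busemann boundaries. It rests on the observation that distinct lexicographically minimal geodesics converge to distinct Busemann points. The proof works inside a single Cayley graph, so it also gives the later strengthening by Bodart, Ron-George and Yadin.
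\end{abstract}

\maketitle

\section{Introduction}

Horofunctions serve on a metric space some of the purposes that linear functionals serve on a normed space, see \cite{Karlsson21}. For a finitely generated group they depend on the choice of generators, so it is natural to ask which features of the horofunction boundary belong to the group itself. Finiteness is one such feature.

Tointon and Yadin \cite{TY16} proved that a graph of linear growth has only finitely many Busemann points. Ron-George and Yadin \cite{RY26} found a converse for groups: if all Cayley graphs of an infinite group have finitely many Busemann points, the group is virtually $\Z$. They use the action on the boundary to map a finite index subgroup onto $\Z$, and then bound the kernel by counting Busemann points in a second Cayley graph, which has an extra generator. They conjectured that one Cayley graph should be enough. Bodart, Ron-George and Yadin \cite{BRY25} confirmed this. Their proof shows that the subgroup on which all horofunctions vanish is finite, and treats virtually Abelian groups by a separate argument with convex polytopes.

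In this note we obtain both theorems by counting words. Order the generators, and write each group element as the lexicographically first of its shortest words. Different infinite words of this kind lead to different Busemann points (Lemma \ref{lem:distinct}). If there are only finitely many such infinite words, then a finite one is determined by its length and a bounded number of letters at its two ends. So the growth is linear, and the rest follows quickly. The argument needs no action on the boundary, no homomorphism, no change of generators and no convexity, and it quotes no outside result.

Several ingredients are borrowed. The words in question are the standard shortlex normal forms \cite{Epstein92}. Predicting a letter from the block that precedes it is an idea of Morse and Hedlund \cite{MH38}. That infinite groups of linear growth are virtually $\Z$ goes back to Justin \cite{Justin71}, and periodicity of words is a classical way to prove it, see \cite{Mann12}. The opening count in the proof of Theorem \ref{thm:linear} is Shepperd's, as recorded in \cite{RY26}, and its last step is taken from \cite{RY26}. Switching between two geodesics with the same limit also appears in Walsh's criterion \cite[Proposition 2.1]{Walsh11}. What we believe to be new is Lemma \ref{lem:distinct}, and its use to pass directly from Busemann points to growth.

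\subsection{Notation and statement of the theorem}

Throughout, $G$ is an infinite group with a finite symmetric generating set $S$. The \define{Cayley graph} $\Gamma = \Gamma(G,S)$ joins $x$ to $xs$ for $x \in G$ and $s \in S$. We write $d$ for its left-invariant metric, $|x| = d(1,x)$, and $B_r = \{ x : |x| \leq r \}$. We say that $\Gamma$ has \define{linear growth} if there is a constant $C$ with $|B_r| \leq C(r+1)$ for all $r \geq 0$.

Put $b_x(y) = d(x,y) - |x|$, and let $\overline{\Gamma}$ be the closure of $\{ b_x : x \in G \}$ in $\R^G$ under pointwise convergence. The \define{horofunction boundary} is $\p \Gamma = \overline{\Gamma} \setminus \{ b_x : x \in G \}$, and its members are the \define{horofunctions}.

A \define{geodesic} is a sequence $(\gamma_t)_{t \geq 0}$ in $G$ with $d(\gamma_s,\gamma_t) = |s-t|$ for all $s,t$. For each $y$, the integers $d(\gamma_t,y) - t$ are non-increasing in $t$ and at least $-d(\gamma_0,y)$, so they are eventually constant. Subtracting the case $y=1$, we see that $b_{\gamma_t}(y)$ is eventually constant as well. The limit $\gamma_\infty = \lim_t b_{\gamma_t}$ is called a \define{Busemann point}. It satisfies
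\begin{equation} \label{eqn:descent}
\gamma_\infty(\gamma_t) = \gamma_\infty(\gamma_0) - t .
\end{equation}
Thus $\gamma_\infty$ is unbounded below, whereas $b_x \geq -|x|$, and so $\gamma_\infty \in \p \Gamma$. The \define{Busemann boundary} $\p_b \Gamma$ is the closure of the set of Busemann points. It is finite exactly when that set is finite.

The theorem below is the main result of \cite{RY26}, together with condition (4) from \cite{BRY25}.

\begin{theorem} \label{thm:main}
For an infinite finitely generated group $G$, these conditions are equivalent.
\begin{enumerate}
\item $G$ is virtually $\Z$, that is, it has an infinite cyclic subgroup of finite index.
\item $\p_b \Gamma$ is finite for every Cayley graph $\Gamma$ of $G$.
\item $\p \Gamma$ is finite for every Cayley graph $\Gamma$ of $G$.
\item $\p_b \Gamma$ is finite for some Cayley graph $\Gamma$ of $G$.
\end{enumerate}
When they hold, all horofunctions of all Cayley graphs of $G$ are Busemann points.
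\end{theorem}

\begin{proof}
The implications $(3) \Rightarrow (2) \Rightarrow (4)$ are immediate.

Under (4), some Cayley graph has linear growth by Lemma \ref{lem:main}, and Theorem \ref{thm:linear} gives (1).

Under (1), every Cayley graph has linear growth by Proposition \ref{prop:virtually Z}, and Theorem \ref{thm:linear} gives (3) and the final assertion.
\end{proof}

\section{Normal Words}

Fix a total order on $S$. A word $s_1 s_2 \cdots s_n$ in the alphabet $S$ \define{spells} the product of its letters in $G$, and \define{traces} the path $1, s_1, s_1 s_2, \ldots$ in $\Gamma$. The \define{normal word} of $x \in G$ is the lexicographically first word of length $|x|$ that spells $x$. So normal words of length $n$ are in bijection with elements of length $n$. Let $\Sigma$ be the set of infinite words $s_1 s_2 \cdots$ all of whose finite prefixes are normal.

For example, order the standard generators of $\Z^2$ by $a < a^{-1} < c < c^{-1}$. Then $\Sigma$ consists of the words that trace a horizontal half-axis, or trace part of one and then turn to run vertically forever.

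We record two standard facts.

\begin{proposition} \label{prop:words}
\leavevmode
\begin{enumerate}
\item[(a)] Any block of consecutive letters in a normal word is normal. Consequently, each member of $\Sigma$ traces a geodesic, and all its tails belong to $\Sigma$.
\item[(b)] A word that is a prefix of infinitely many normal words is a prefix of a member of $\Sigma$. In particular, $\Sigma \neq \emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Replacing a non-normal block by its normal word would make the whole word shorter, or equally long and lexicographically earlier, without changing the element it spells.

(b) This is K\"onig's argument. If $u$ is a prefix of infinitely many normal words, then so is $us$ for some $s$ in the finite set $S$. Repeating this step produces an infinite word, whose prefixes are normal by (a). Since $G$ is infinite, we may start from the empty word.
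\end{proof}

\section{From Busemann Points to Linear Growth}

The heart of Theorem \ref{thm:main} is the next statement.

\begin{lemma} \label{lem:main}
If $\Gamma$ has finitely many Busemann points, then $\Gamma$ has linear growth.
\end{lemma}

We deduce it from the following observation, which holds in every Cayley graph.

\begin{lemma} \label{lem:distinct}
Distinct members of $\Sigma$ trace geodesics with distinct Busemann points.
\end{lemma}

\begin{proof}
Let $v \neq w$ in $\Sigma$ trace $\alpha$ and $\beta$ respectively. By symmetry, we may assume that $w_1 \cdots w_t$ strictly precedes $v_1 \cdots v_t$ for some $t$.

Suppose that $\alpha_\infty = \beta_\infty$. Since $\beta_0 = 1$, \eqref{eqn:descent} gives $\alpha_\infty(\beta_t) = -t$. Hence $d(\alpha_n , \beta_t) = n-t$ for all large $n$. Follow $\beta$ from $1$ to $\beta_t$, and continue along a shortest path to $\alpha_n$. This spells $\alpha_n$ by a word of length $n$ that begins with $w_1 \cdots w_t$. That word precedes $v_1 \cdots v_n$, which is impossible because $v_1 \cdots v_n$ is normal.
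\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
By Lemma \ref{lem:distinct} the set $\Sigma$ is finite. Choose $m$ so that its members are distinguished by their first $m$ letters. Call a word of length $m+1$ \emph{good} if it is a prefix of a member of $\Sigma$. The last letter of a good word is then determined by its first $m$ letters.

By Proposition \ref{prop:words}(b), each of the finitely many other words of length $m+1$ is a prefix of only finitely many normal words. So there is an integer $R \geq 0$ such that every normal word of length greater than $m+R$ begins with a good word.

Let $s_1 \cdots s_n$ be normal, and let $m < i \leq n-R$. The suffix $s_{i-m} \cdots s_n$ is normal and has length greater than $m+R$. Thus $s_{i-m} \cdots s_i$ is good, and $s_i$ is determined by the $m$ letters before it. By induction on $i$, a normal word of length $n > m+R$ is determined by its first $m$ and last $R$ letters. Hence there are at most $|S|^{m+R}$ normal words of any given length, and
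$$ |B_r| \leq |S|^{m+R} (r+1) . \qedhere $$
\end{proof}

\section{Cayley Graphs of Linear Growth}

It remains to describe the group and the boundary when the growth is linear.

\begin{theorem} \label{thm:linear}
If $\Gamma = \Gamma(G,S)$ has linear growth, then $G$ is virtually $\Z$, and $\p \Gamma$ is a finite set of Busemann points.
\end{theorem}

\begin{proof}
Suppose that $|B_r| \leq C(r+1)$ for all $r$. Any $k$ distinct members of $\Sigma$ pass through $k$ distinct elements of length $n$, for every large $n$. This forces $k \leq C$, so $\Sigma$ is finite. Two tails of any given member of $\Sigma$ must therefore coincide, and so $\Sigma$ contains a periodic word $ppp\cdots$. Let $\ell \geq 1$ be the length of $p$, and let $x$ be the element it spells. Then
$$ |x^{n}| = |x^{-n}| = n \ell \qquad \text{for all } n \geq 0 , $$
and in particular $\IP{x} \cong \Z$.

Let $g_1, \ldots, g_k \in B_r$ lie in distinct left cosets of $\IP{x}$. The elements $g_i x^j$ with $0 \leq j \leq n$ are distinct and lie in $B_{r+n\ell}$, so $k(n+1) \leq C(r + n\ell + 1)$. Letting $n \to \infty$ gives $k \leq C\ell$. Thus $\IP{x}$ has finite index, and $G$ is virtually $\Z$.

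Finally, let $q$ be the word $p$ read backwards with each letter inverted. The paths $\alpha$ and $\beta$ traced by $ppp\cdots$ and $qqq\cdots$ reach $x^n$ and $x^{-n}$ after $n\ell$ steps, so both are geodesics. As $g$ runs over representatives of the left cosets of $\IP{x}$, the translates $g\alpha$ and $g\beta$ form a finite family of geodesics that covers $G$. For each $\gamma$ in this family, the set $\{ b_{\gamma_t} : t \geq 0 \} \cup \{ \gamma_\infty \}$ is closed, being a convergent sequence together with its limit. The union of these finitely many closed sets contains every $b_y$, and hence contains $\overline{\Gamma}$. So every horofunction is one of the finitely many points $\gamma_\infty$.
\end{proof}

We close with the usual growth estimate, which was needed for $(1) \Rightarrow (3)$.

\begin{proposition} \label{prop:virtually Z}
If $G$ is virtually $\Z$, then every Cayley graph $\Gamma(G,S)$ has linear growth.
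\end{proposition}

\begin{proof}
Write $G = \IP{z} T$ with $T$ finite and $1 \in T$. Choose $M$ so that each of the finitely many elements of $TS$ has the form $z^k g$ with $|k| \leq M$ and $g \in T$. By induction on $r$, each element of $B_r$ has the form $z^k g$ with $|k| \leq Mr$ and $g \in T$. Therefore $|B_r| \leq (2Mr+1)|T|$.
\end{proof}

\end{document}
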